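# Kazhdan–Lusztig cells and parabolic factors in affine Weyl groups of classical type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilhot conjectured that the cells of a weighted affine Weyl group are determined by the largest $\mathbf a$-value of a factor lying in a finite parabolic subgroup, and proved this in rank 2. We show that the conjecture fails in $\tilde C_4$ with unequal parameters. Granting Lusztig's conjectures for the finite parabolic subgroups, it fails for every weight function in every classical type of rank at least 9. In type $\tilde A$ we prove a corrected statement: the partition attached to an element is the least upper bound of the partitions attached to its parabolic factors. With unequal parameters in type $\tilde C$, this correction fails too.

## 1. Introduction

Let $(W,S)$ be an irreducible affine Weyl group and let $L$ be a positive weight function on it. The Kazhdan–Lusztig basis of the associated Hecke algebra defines left, right and two-sided cells in $W$, together with Lusztig's $\mathbf a$-function [16]. For $w\in W$, let $\mathbf a'(w)$ be the largest $\mathbf a$-value of a factor of a reduced expression of $w$ that lies in a finite standard parabolic subgroup. Lusztig conjectured that $\mathbf a=\mathbf a'$ [16, 13.12]. Guilhot [9] turned this into a conjectural algorithm that produces the cells of $W$ from those of its finite parabolic subgroups. He proved the algorithm correct in types $\tilde B_2$ and $\tilde G_2$ for all parameters.

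Much of the surrounding picture has since been confirmed. Guilhot and Parkinson proved Lusztig's conjectures **P1**–**P15** in rank 2 [10, 11]. Xie proved them for Coxeter groups with complete graph, where the cells are again governed by parabolic factors [20]. The $\mathbf a$-function is now known to be bounded in any finite rank [2], and its maximum is attained on a finite parabolic subgroup [12].

This paper asks how far parabolic factors determine cells in higher rank. We prove the following.

- Guilhot's conjecture and the equality $\mathbf a=\mathbf a'$ both fail in $\tilde C_4$ with weights $(3,2,2,2,1)$ (Theorem 4.1).
- The failure is not caused by special weights. Guilhot's conjecture fails in $\tilde A_{N-1}$ for $N\ge 9$. It also fails in $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$ for $n\ge 9$, for every weight function whose finite parabolic subgroups satisfy **P1**–**P15** (Corollary 3.5 and Theorem 5.1).
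- In type $\tilde A$ the reduction to finite parabolic subgroups can be repaired. Each Greene–Kleitman invariant of $w$ is attained on a factor that is the longest element of a parabolic subgroup. So the two-sided cell of $w$ is obtained by replacing the maximum of $\mathbf a$-values with a least upper bound of partitions (Theorem 3.1).
- With unequal parameters this repair fails. In $\tilde C_n$, $n\ge 8$, there is an element with one parabolic factor whose partition dominates those of all the others, and the element is not in the cell of that factor (Theorem 4.2).

Theorem 3.1 extends two known facts. For finite permutations, the case of the first invariant follows from Tenner's theorem on vexillary patterns [19]. The case of the pattern $321$ in affine permutations is due to Green [7]. The numbering used in our proof is modelled on the numberings in the affine matrix-ball construction [3]. The counterexamples exploit the classical fact that Greene's invariants [8] need not be attained by a single family of chains.

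Our results leave open **P1**–**P15** themselves, the left-connectedness of left cells, and Guilhot's conjecture for the exceptional types of rank greater than 2.

## 2. Generalities

### 2.1. Cells and the $\mathbf a$-function

We use the notation of [16], writing $C_w$ for the Kazhdan–Lusztig basis and $\mathcal A=\mathbb Z[v,v^{-1}]$. For $I\subsetneq S$, let $w_I$ be the longest element of $W_I$ and let $\mathbf a_I$ be the $\mathbf a$-function of $W_I$. Among Lusztig's conjectures we shall name the following.

- **P4.** If $x\le_{\mathcal{LR}}y$, then $\mathbf a(x)\ge \mathbf a(y)$.
- **P11.** If moreover $\mathbf a(x)=\mathbf a(y)$, then $x\sim_{\mathcal{LR}}y$.
- **P12.** We have $\mathbf a_I=\mathbf a$ on $W_I$.

All fifteen hold for finite and affine Weyl groups with equal parameters, and in the quasi-split case [16, Chapters 15 and 16].

The following fact holds for any weight function [16, 9.11].

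**(2.1)** If $y$ has minimal length in $yW_I$ and $u\sim_{\mathcal R}u'$ in $W_I$, then $yu\sim_{\mathcal R}yu'$ in $W$.

### 2.2. The $\mathbf a'$-function

We write $w=x\cdot u\cdot y$ if $w=xuy$ and $L(w)=L(x)+L(u)+L(y)$. As $L$ is positive, this means that the lengths add. We then call $u$ a *factor* of $w$, and a *parabolic factor* if $u\in W_I$ for some $I\subsetneq S$. Put
$$\mathbf a'(w)=\max\{\mathbf a_I(u)\mid u\in W_I \text{ is a parabolic factor of } w\}.$$
Clearly $\mathbf a'(w')\le \mathbf a'(w)$ whenever $w'$ is a factor of $w$.

A subset of $W$ is *connected* if any two of its elements are linked inside it by left and right multiplications by elements of $S$. The two-sided part of Guilhot's conjecture [9, Conjecture 3.3] is the following statement.

**Conjecture G.** *The two-sided cells of $W$ are the connected components of the level sets of $\mathbf a'$.*

**Lemma 2.1.** *Suppose that $W$ satisfies* **P4** *and* **P12**. *If $\mathbf a'(w)\neq\mathbf a(w)$ for some $w$, then Conjecture G fails.*

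*Proof.* Write $w=x\cdot u\cdot y$ with $u$ parabolic and $\mathbf a(u)=\mathbf a'(w)$. Delete the letters of $x$ and $y$ one at a time from the outside. Each element obtained is a factor of $w$ and has $u$ as a factor, so it has the same $\mathbf a'$-value as $w$. Thus $u$ and $w$ lie in one component of a level set. By **P4** they lie in different two-sided cells. ∎

### 2.3. Affine permutations

Let $N\ge3$. The group $\tilde S_N$ of type $\tilde A_{N-1}$ consists of the bijections $w$ of $\mathbb Z$ such that
$$w(p+N)=w(p)+N,\qquad \sum_{p=1}^N (w(p)-p)=0.$$
Its generator $s_p$ exchanges $p+mN$ and $p+1+mN$ for all $m$. We view $w$ as the sequence of *entries* $w(p)$, indexed by *positions* $p\in\mathbb Z$. A *window* is a string of $N$ consecutive entries.

Order the positions by setting $p\succ_w p'$ if $p<p'$ and $w(p)>w(p')$. Chains for this order are decreasing subsequences. Let $d_k(w)$ be the largest size of a union of $k$ chains whose elements are pairwise incongruent modulo $N$.

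**Theorem 2.2** (Lusztig [15], Shi [17, 18]). *There is a partition $\mu(w)$ of $N$ with $\mu_1+\dots+\mu_k=d_k(w)$ for all $k$. We have $w\le_{\mathcal{LR}}w'$ if and only if $\mu(w)\trianglerighteq\mu(w')$ in the dominance order. Moreover $\mathbf a(w)=\sum_i\binom{\mu_i}{2}$.*

In particular, $\mathbf a$ is strictly increasing for the dominance order. For a finite permutation, $\mu$ lists the column lengths of the Robinson–Schensted shape [8], and the same statements hold.

Replace a window of $w$ by a Knuth-equivalent word and extend periodically. We call this a *Knuth step*. By (2.1) it preserves the right cell, and hence $\mu$.

A *suborder* of $w$ is an $N$-periodic partial order on $\mathbb Z$ contained in $\succ_w$. Its invariants $d_k$ are defined as above and are at most $d_k(w)$. Call a suborder *split* if no sequence of comparable pairs joins two distinct positions that are congruent modulo $N$.

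**Lemma 2.3.** *Let $w=x\cdot u\cdot y$. The relation $y(p)\succ_u y(p')$ is a suborder of $w$, and so $\mu(u)\trianglelefteq\mu(w)$. If $u$ is parabolic, this suborder is split.*

*Proof.* Since the lengths add, no pair is inverted by more than one of $y$, $u$ and $x$ when these are applied in turn. A pair inverted by $u$ is therefore inverted by $w$. A parabolic $u$ preserves a partition of $\mathbb Z$ into intervals of length at most $N$, and comparable positions lie in the same interval. ∎

### 2.4. The quasi-split case

For $c\in\{0,1\}$ put $\sigma(p)=c-p$, and let $W_{N,c}$ be the centraliser of $\sigma$ in $\tilde S_N$. It is a Coxeter group of type $\tilde C_n$, and the length function of $\tilde S_N$ restricts to a weight function on it.

| $c$ | $N$ | weights |
|---|---|---|
| $0$ | $2n+1$ | $(3,2,\dots,2,1)$ |
| $0$ | $2n+2$ | $(3,2,\dots,2,3)$ |
| $1$ | $2n$ | $(1,2,\dots,2,1)$ |
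| $1$ | $2n+1$ | $(1,2,\dots,2,3)$ |

By [16, Chapter 16], these weighted groups satisfy **P1**–**P15**, and their $\mathbf a$-function is the restriction of that of $\tilde S_N$. A parabolic factor in $W_{N,c}$ is also one in $\tilde S_N$. The suborder attached to it by Lemma 2.3 is symmetric: $p\succ p'$ implies $\sigma(p')\succ\sigma(p)$.

## 3. On the decomposition of $\tilde A_{N-1}$ into cells

### 3.1. Least upper bounds

The parts of $\mu(w_I)$ are the sizes of the orbits of $W_I$ on $\mathbb Z$, taken modulo translation by $N$.

**Theorem 3.1.** *Let $w\in\tilde S_N$ and $k\ge1$. There is a subset $I\subsetneq S$ such that $w_I$ is a factor of $w$ and $d_k(w_I)=d_k(w)$. Consequently, $\mu(w)$ is the least upper bound of the partitions $\mu(w_I)$, where $w_I$ runs over the factors of $w$ of this form.*

*Proof.* We may assume $k\le N$. Put $d=d_k(w)$. Replacing $w$ by a prefix, we may also assume that $d_k(ws)<d$ for every right descent $s$ of $w$.

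Choose nonempty chains $C_1,\dots,C_k$ realising $d$. Let $X$ be the union of all their translates by multiples of $N$. For $p\in\mathbb Z$ define
$$h_a(p)=\max\{m\mid q+mN\le p\ \text{ and }\ w(q)+mN\le w(p)\ \text{ for some }q\in C_a\},$$
and put $h=h_1+\dots+h_k$. Then $h(p+N)=h(p)+k$. We claim that
$$p<p',\quad w(p)<w(p'),\quad p'\in X\qquad\Longrightarrow\qquad h(p)<h(p').\tag{$*$}$$

Certainly $h_a(p)\le h_a(p')$ for all $a$. Choose $a$ and $m$ with $p'\in C_a+mN$, so that $h_a(p')\ge m$. If $h_a(p)\ge m$, then some element of $C_a+mN$ lies to the left of $p'$ and has a smaller entry. This is impossible in a chain, so $h_a(p)<m$ and $(*)$ follows.

By $(*)$, each set $D_i=\{p\in X\mid h(p)=i\}$ is a chain. Since $D_{i+k}=D_i+N$, the chains $D_1,\dots,D_k$ also realise $d$.

Suppose that $w(p)>w(p+1)$. Multiplying by $s_p$ destroys only the relation between $p$ and $p+1$, together with its translates. As $d_k(ws_p)<d$, the positions $p$ and $p+1$ must lie in the same $D_i$.

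Now let $p<p'$ be consecutive elements of $X$. If $w(p)<w(p')$, then $h(p)<h(p')$ by $(*)$. Otherwise $w$ has a descent between $p$ and $p'$. Both ends of that descent lie in one $D_i$, so $p'=p+1$ and $h(p)=h(p')$.

It follows that every nonempty $D_i$ is an interval on which $w$ decreases. Let $I$ consist of the $s_p$ such that $p$ and $p+1$ lie in the same $D_i$. Then $I$ consists of right descents of $w$, so $w=w'\cdot w_I$ for some $w'$. By construction $d_k(w_I)\ge d$. Lemma 2.3 gives equality, and also the last assertion. ∎

With Theorem 2.2 this gives a corrected form of Conjecture G in type $\tilde A$.

**Corollary 3.2.** *Two elements of $\tilde S_N$ lie in the same two-sided cell if and only if the partitions of their factors $w_I$ have the same least upper bound.*

The theorem also gives integral presentations of cell quotients of the Hecke algebra.

**Corollary 3.3.** *Let $\nu$ be a partition of $N$. The $\mathcal A$-span $\mathcal I$ of the $C_w$ with $\mu(w)\not\trianglelefteq\nu$ is the two-sided ideal generated by the $C_{w_I}$ with $\mu(w_I)\not\trianglelefteq\nu$. The $T_w$ for which $w$ has no such factor $w_I$ give a basis of the quotient.*

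*Proof.* By Theorem 2.2, $\mathcal I$ is a two-sided ideal. By Theorem 3.1 and Lemma 2.3, $\mu(w)\not\trianglelefteq\nu$ holds exactly when $w=x\cdot w_I\cdot y$ with $\mu(w_I)\not\trianglelefteq\nu$.

In that case $T_xC_{w_I}T_y$ lies in $\mathcal I$. It equals $C_w$ plus a combination of $C_{w'}$ with $w'<w$, and these $C_{w'}$ must lie in $\mathcal I$ too. Induction on the Bruhat order proves the first statement. The second follows by unitriangularity. ∎

### 3.2. The upper bound need not be attained

Let $N\ge9$. Define $z\in\tilde S_N$ by placing the two decreasing runs
$$A=(N-2,\ N-3,\ 0,\ 3-N,\ 2-N),\qquad B=(N-1,\ N-4,N-5,\dots,4,\ 1)$$
in positions $-2,\dots,2$ and $3,\dots,N-3$ respectively. For $N=9$ this window is
$$7,\ 6,\ 0,\ -6,\ -7,\ 8,\ 5,\ 4,\ 1 .$$
We have $z(-p)=-z(p)$, so $z\in W_{N,0}$. In the examples we name a position by its entry.

**Proposition 3.4.**

1. *We have $\mu(z)=(N-3,3)$.*
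2. *No split suborder of $z$ has both $d_1=N-3$ and $d_2=N$.*
3. *Knuth steps transform $z$ into an element $z'$ with a window made of two decreasing runs, of lengths $N-3$ and $3$.*

*Proof.* Up to translation, the comparable pairs that do not lie within $A$ or within $B$ are
$$\{N-2,N-3\}\succ\{N-4,\dots,4,3,2,1\},\qquad \{N-1,\,N-4,\dots,4\}\succ\{3,2\}.$$
Here $3$ and $2$ are the last two entries of $A+N$.

So $0$ is comparable only with entries of $A$. The entry $N-1$ is comparable only with entries of $B$ and with $3,2$. The entry $1$ is comparable only with entries of $B$ and with $N-2,N-3$.

A chain through $0$ therefore has at most $5$ elements. A chain through $N-1$ or through $1$ has at most $N-4$. The remaining $N-3$ residues can be arranged in a chain in only one way, up to translation:
$$E=(N-2,N-3,\dots,3,2).$$
Hence $E$ is the unique longest chain up to translation. Since $A$ and $B$ cover all residues, (1) follows.

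Consider any two chains that cover all residues. After translation, the one containing $0$ lies in $A$. The other then contains every residue of $B$, and we translate it so that it contains $N-1$. It now lies in $B\cup\{3,2\}$ and contains $1$, which is comparable with neither $3$ nor $2$. So the two chains are $A$ and $B$.

A suborder with $d_1=N-3$ and $d_2=N$ thus has both $E$ and $A$ as chains. It joins $N-2$ to $2$ and also to $2-N$, so it is not split. This proves (2).

For (3), apply row insertion to the window formed by $B$ and $A+N$. The columns of the resulting tableau, read from the bottom, are
$$C=(N-1,\ N-4,\dots,3,\ 1),\qquad D=(2N-2,\ 2N-3,\ N,\ 2).$$
A Knuth step replaces this window by $C$ followed by $D$.

The new element has a window consisting of $D$ followed by $C+N$. This window is a union of two chains, and it contains the chain
$$2N-2,\ 2N-3,\ 2N-4,\dots,N+3,\ N+1$$
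of length $N-3$. By (1) it contains no longer chain. Its tableau therefore has two columns, of lengths $N-3$ and $3$. A second Knuth step, to the column reading word, gives $z'$. ∎

**Corollary 3.5.** *For $N\ge9$ we have $\mathbf a'(z)<\mathbf a(z)$, and Conjecture G fails in $\tilde A_{N-1}$.*

*Proof.* By Lemma 2.3 and Proposition 3.4, every parabolic factor $u$ of $z$ satisfies $\mu(u)\lhd\mu(z)$. Apply Theorem 2.2 and Lemma 2.1. ∎

## 4. The quasi-split groups of type $\tilde C$

### 4.1. Failure in rank 4

**Theorem 4.1.** *Let $n\ge4$ and give $\tilde C_n$ the weights $(3,2,\dots,2,1)$ or $(3,2,\dots,2,3)$. Then $\mathbf a\neq\mathbf a'$, and Conjecture G fails.*

*Proof.* These are the groups $W_{N,0}$ with $N\ge9$, and they contain $z$. A parabolic factor of $z$ in $W_{N,0}$ is one in $\tilde S_N$, and the two $\mathbf a$-functions agree. The result follows from Corollary 3.5 and Lemma 2.1. ∎

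### 4.2. Failure of the corrected statement

In view of Theorem 3.1, one might expect $\mu(w)$ to be the least upper bound of the partitions of the parabolic factors of $w$ in $W_{N,c}$. This is not so.

**Theorem 4.2.** *Let $n\ge8$ and give $W=\tilde C_n$ the weights $(1,2,\dots,2,1)$ or $(1,2,\dots,2,3)$. There is an element $w\in W$ with a parabolic factor $u_0$ such that*

1. *$\mu(u)\trianglelefteq\mu(u_0)$ for every parabolic factor $u$ of $w$ in $W$;*
2. *$\mathbf a(w)=\mathbf a(u_0)+1$.*

Thus the parabolic factors of $w$ and those of $u_0$ generate the same lower set of partitions, although $w$ and $u_0$ lie in different two-sided cells. In particular, Conjecture G fails for these weights as well.

*Proof.* We have $W=W_{N,1}$ with $N\ge16$. Define decreasing runs
$$P=(5,4),\qquad Q=(3,2),\qquad Y=(7),\qquad Z=(N-7,N-8,\dots,8).$$
Let $\bar P,\bar Q,\bar Y$ be the decreasing runs obtained from $P,Q,Y$ by $x\mapsto N+1-x$. Let $w$ have the window
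$$P,\ \ N,\ \ \bar Y,\ \ N+6,\ \ \bar Q,\ \ Z,\ \ Q,\ \ -5,\ \ Y,\ \ 1,\ \ \bar P$$
in positions $1,\dots,N$. For $N=16$ this is
$$5,\ 4,\ 16,\ 10,\ 22,\ 15,\ 14,\ 9,\ 8,\ 3,\ 2,\ -5,\ 7,\ 1,\ 13,\ 12 .$$
Since $w(N+1-p)=N+1-w(p)$, we have $w\in W$. Put $\zeta=|Z|=N-14\ge2$.

Call $N$, $N+6$ and their translates *top* entries. Call $1$, $-5$ and their translates *bottom* entries. Call all others *inner*. Top entries are maximal for $\succ_w$ and bottom entries are minimal. So a chain contains at most one of each kind.

Every relation between different translates of the displayed window involves a translate of $N+6$ or of $-5$. Hence a chain of inner entries lies in a single translate of the window. The maximal such chains are
$$PQ,\qquad \bar Q\bar P,\qquad \bar YZY,\qquad \bar YZQ,\qquad \bar QZY,\qquad \bar QZQ .$$
The longest has $\zeta+4$ entries. The union of two of them has at most $\zeta+6$ entries, with exactly two exceptions:
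$$PQ\cup\bar QZY\qquad\text{and}\qquad \bar Q\bar P\cup\bar YZQ .$$
These are disjoint unions of size $\zeta+7$, and they are mirror images of each other. Consequently
$$d_1(w)\le\zeta+6=N-8,\qquad d_2(w)\le\zeta+11=N-3 .$$

Equality in the second bound requires one of the two exceptional pairs, together with all four top and bottom residues. Take the first pair. The only top entry above $5$ is $6$, and the only bottom entry below $7$ is $1$. This forces the two chains to be
$$F_1=(6,\ P,\ Q,\ -5),\qquad F_2=(N,\ \bar Q,\ Z,\ Y,\ 1),$$
which are indeed chains. The second pair gives their mirror images
$$\bar F_1=(N+6,\ \bar Q,\ \bar P,\ N-5),\qquad \bar F_2=(N,\ \bar Y,\ Z,\ Q,\ 1).$$
So $d_2(w)=N-3$. Up to translation of each chain, these are the only two optimal pairs.

Let $u$ be a parabolic factor of $w$ in $W$, and suppose that $d_2(u)=N-3$. Its suborder is symmetric, so all four of $F_1,F_2,\bar F_1,\bar F_2$ are chains for it. Then $6$ is joined to $3$ by $F_1$, and $3$ to $8$ by $\bar F_2$. Next, $8$ is joined to $N-1$ by $F_2$, and $N-1$ to $N+6$ by $\bar F_1$. This contradicts Lemma 2.3. Hence $d_2(u)\le N-4$, and
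$$\mu(u)\trianglelefteq(N-8,4,4).$$

Let $I$ consist of all generators of $W$ except $s_0$, and let $u_0$ be the $W_I$-component of $w$. It is the permutation of $1,\dots,N$ whose entries have the same relative order as the displayed window. That window contains the chain $(N+6,\bar Q,Z,Q,-5)$ of length $N-8$. It is also the union of the three chains
$$(N+6,\ \bar Q,\ \bar P),\qquad (N,\ \bar Y,\ Z,\ Y,\ 1),\qquad (P,\ Q,\ -5).$$
So $d_1=N-8$ and $d_3=N$ for both $u_0$ and $w$. Since $d_2(u_0)\le N-4$ and $\mu(u_0)$ is a partition, we obtain
$$\mu(u_0)=(N-8,4,4),\qquad \mu(w)=(N-8,5,3).$$
This proves (1). Theorem 2.2 gives (2), because $\binom52+\binom32=13$ and $2\binom42=12$. ∎

**Remark 4.3.** By Theorem 3.1, $d_2(w)$ is attained on a parabolic factor of $w$ in $\tilde S_N$. The proof shows that no such factor comes from a factorisation in $W$.

## 5. Arbitrary parameters

**Theorem 5.1.** *Let $W$ be of type $\tilde B_n$, $\tilde C_n$ or $\tilde D_n$ with $n\ge9$, and let $L$ be any positive weight function. Assume that the finite parabolic subgroups satisfy* **P1**–**P15**. *Then $\mathbf a'$ is not constant on the right cells of $W$. In particular, Conjecture G fails.*

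For equal parameters the hypothesis holds, and the theorem shows that $\mathbf a\ne\mathbf a'$. The idea of the proof is to place a copy of $z$ inside a signed affine permutation, far from its mirror image.

### 5.1. Prerequisites

Realise $\tilde C_n$ as the abstract Coxeter group $W_{2n,1}$, with generators $s_0,\dots,s_n$. Thus $s_i$ exchanges the positions $i$ and $i+1$, along with their translates and mirror images. Let $q>0$ be the common weight of $s_1,\dots,s_{n-1}$.

To treat the three types together, we allow $L(s_0)$ and $L(s_n)$ to vanish. The group is then $\Omega\ltimes W'$, where $\Omega$ is generated by the generators of weight zero and $W'$ has type $\tilde B_n$ or $\tilde D_n$. The group $\Omega$ acts on $W'$ by diagram automorphisms. Every weighted group of type $\tilde B_n$ or $\tilde D_n$ arises in this way. For the theory of cells with zero weights we refer to [1, 5].

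We keep the definition of factors by additivity of $L$. Every proper standard parabolic subgroup of $W'$ is $\Omega$-conjugate to a subgroup of one of $\tilde C_n$. It follows that $\mathbf a'(\omega w')=\mathbf a'(w')$, the right side being computed in $W'$. So we may work in $\tilde C_n$ throughout.

The proof of Lemma 2.3 still applies to every inversion of positive weight. An inversion can have weight zero only if its two positions are mirror images modulo $2n$.

Omitting $s_k$ gives the parabolic subgroup $B_k\times B_{n-k}$. It preserves the intervals $[1-k,k]$ and $[k+1,2n-k]$, and its $\mathbf a$-function is the sum of those of its two factors.

Consider $B_k$ with weights $(p,q,\dots,q)$, where $p\ge0$. Under **P1**–**P15** we have the following facts.

**(a)** If an irreducible character $E$ occurs in the left cell of $x$, then $\mathbf a(x)=\mathbf a_E$ [16, 20.6].

**(b)** Multiplication by the longest element $w_0$ reverses the cell orders. It also tensors the character of a left cell with the sign character [16, 11.7, 21.5].

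**(c)** Let $\Gamma$ be a left cell of $S_k$, and let $X$ be the set of minimal left coset representatives of $S_k$ in $B_k$. Then $X\Gamma$ is a union of left cells, and it affords the induced character [4].

**(d)** For a bipartition $(\alpha,\beta)$ and a large integer $M$, form the multiset
$$\{q(\alpha_i-i)+p\mid 1\le i\le M+\lfloor p/q\rfloor\}\ \cup\ \{q(\beta_j-j)\mid 1\le j\le M\}.$$
Then $\mathbf a_{(\alpha,\beta)}$ is the sum of $\min(x,y)$ over all unordered pairs of its members, minus the same sum for the empty bipartition [16, 22.14].

### 5.2. A convexity property

For $\pi\in S_k$, let $\hat\pi\in B_k$ be the signed permutation whose left half carries the $k$ larger entries, in the relative order of $\pi$.

**Lemma 5.2.** *The value $\mathbf a(\hat\pi)$ depends only on $\nu=\mu(\pi)$. Denote it by $f(\nu)$. Then:*

1. *$f$ is strictly increasing for the dominance order on partitions of $k$;*
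2. *the function $h\mapsto f((h))$ is strictly convex for $h\ge0$;*
3. *for fixed $m$, the function $h\mapsto f((m,h))$ is convex for $0\le h\le m$.*

*In (2) and (3) the rank varies while $p$ and $q$ stay fixed.*

*Proof.* We have $\hat\pi=\rho w_0$, where $\rho\in S_k$ is the reverse of $\pi$. So $\mu(\rho)$ is the transpose of $\nu$.

Let $\Gamma$ be the left cell of $\rho$ in $S_k$. By (b) and (c), the set $X\Gamma w_0$ affords the character induced from the irreducible character of $S_k$ with column lengths $\nu$. This set contains $\hat\pi$, and all its elements are $\ge_{\mathcal L}\hat\pi$. By **P4** and (a), $\mathbf a(\hat\pi)$ is the largest $\mathbf a_E$ among the constituents $E$ of the induced character. In particular it depends only on $\nu$.

Suppose $\nu\lhd\nu'$, and let $\rho'$ correspond to $\nu'$. Then $\rho\le_{\mathcal{LR}}\rho'$, and $\mathbf a(\rho)>\mathbf a(\rho')$ by **P12**. So $\rho$ and $\rho'$ lie in different two-sided cells of $B_k$. Now (b), **P4** and **P11** give (1).

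The constituents of the induced character are given by the Littlewood–Richardson rule [6, Chapter 6]. Suppose $(\alpha,\beta)$ occurs, and let $\tilde\nu$ list the column lengths of $\alpha$ and $\beta$ together. Then $\tilde\nu\trianglelefteq\nu$, and $(\alpha,\beta)$ also occurs in the character induced for $\tilde\nu$. By (1), $f(\nu)$ is therefore the maximum of $\mathbf a_{(\alpha,\beta)}$ over all ways of distributing the columns $\nu_1,\nu_2,\dots$ between $\alpha$ and $\beta$.

Add a box in row $i$ of one component. In (d) this moves one number from $x$ to $x+q$, and it increases $\mathbf a$ by
$$\int_x^{x+q}\#\{\text{other members of the multiset exceeding }t\}\,dt .$$
When boxes are added successively down one column, the intervals of integration move downwards. The same component contributes $i-1$ to the integrand, and the contribution of the other component does not decrease. So the increments strictly increase.

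A maximum of finitely many strictly convex functions is strictly convex. This gives (2) and (3). ∎

Let $f_0$ and $f_n$ be the functions $f$ for $p=L(s_0)$ and $p=L(s_n)$ respectively. For partitions with $|\nu|+|\nu'|=n$, put
$$\Phi(\nu,\nu')=f_0(\nu)+f_n(\nu').$$
Let $m_0$ be the maximum of $\Phi$ over the pairs with $\nu\cup\nu'\trianglelefteq(n-3,3)$.

**Lemma 5.3.** *The maximum $m_0$ is attained only when $\nu\cup\nu'=(n-3,3)$.*

*Proof.* The constraint says only that no part exceeds $n-3$. By Lemma 5.2(1), in a maximising pair each partition either has at most one part or has the form $(n-3,h)$.

Up to exchanging the two ends of the diagram, two cases remain:
$$\big((h),(n-h)\big)\ \text{ with }3\le h\le n-3,\qquad \big((n-3,h),(3-h)\big)\ \text{ with }0\le h\le 3 .$$
In both cases $\Phi$ is strictly convex in $h$, by Lemma 5.2(2) and (3). Its maximum is therefore attained only at an endpoint, where $\nu\cup\nu'=(n-3,3)$. ∎

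### 5.3. Proof of Theorem 5.1

A *colouring* is a $2n$-periodic set $U\subset\mathbb Z$ whose mirror image $\sigma(U)$ is its complement. Positions in $U$ are *black* and the others are *white*. A pair $(w,U)$ is *admissible* if $w$ has no inversion whose left position is white and whose right position is black.

The black entries form a sequence with $n$ terms per period. We say that $(w,U)$ has *pattern* $\pi\in\tilde S_n$ if this sequence has the same relative order as the sequence $\pi$, up to a shift of indices. Define
$$\mathbf b(\pi)=\max\{\mathbf a'(w)\mid (w,U)\text{ is admissible with pattern }\pi\}.$$
The construction in Claim 5.5 shows that such pairs exist for every $\pi$. The maximum exists because $\mathbf a'$ takes finitely many values.

Let $z$ and $z'$ be the elements of Proposition 3.4, with $N=n$.

**Claim 5.4.** *We have $\mathbf b(z)<m_0$.*

*Proof.* Let $(w,U)$ be admissible with pattern $z$. Let $w=x\cdot u\cdot y$ with $u=(u_1,u_2)\in B_k\times B_{n-k}$. Colour the positions of $u$ by $y(U)$.

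Let $\pi_1\in S_k$ and $\pi_2\in S_{n-k}$ record the relative order of the black entries of $u_1$ and $u_2$. An inversion between two black positions has positive weight. So the inversions of $\pi_1$ and $\pi_2$ define a split suborder of $z$. By Proposition 3.4,
$$\mu(\pi_1)\cup\mu(\pi_2)\lhd(n-3,3).$$

By admissibility, $u_1$ has no inversion of positive weight with white on the left and black on the right. Whenever a white position is immediately followed by a black one, exchange them by a simple reflection. This reflection either increases the length or has weight zero, so $\mathbf a$ does not decrease. The stated property of the inversions is preserved, and so is $\pi_1$. After finitely many steps the left half is black.

Next, whenever a black entry $m$ is immediately below a white entry $m+1$ in value, exchange the two values by a simple reflection. Each such step increases the length. The process ends at $\hat\pi_1$.

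Hence $\mathbf a(u_1)\le f_0(\mu(\pi_1))$, and similarly $\mathbf a(u_2)\le f_n(\mu(\pi_2))$. The claim follows from Lemma 5.3. ∎

**Claim 5.5.** *We have $\mathbf b(z')\ge m_0$.*

*Proof.* By Lemma 5.3, $m_0=\Phi(\nu,\nu')$ for some pair with $\nu\cup\nu'=(n-3,3)$. Put $k=|\nu|$.

The sequence $z'$ consists of alternating decreasing runs of lengths $n-3$ and $3$, and $\mu(z')=(n-3,3)$. So it has a window whose first $k$ entries have partition $\nu$ and whose remaining entries have partition $\nu'$. Let $\pi_1$ and $\pi_2$ record the relative order within these two pieces.

Take
$$U=\big([1-k,0]\cup[k+1,n]\big)+2n\mathbb Z .$$
Relabel the entries of $z'$ by the increasing bijection $\mathbb Z\to[1,n]+2n\mathbb Z$ that fixes $1$, and add a large multiple of $2n$. Place the resulting sequence on $U$, with the two chosen pieces on $[1-k,0]$ and $[k+1,n]$. Fill the white positions by symmetry.

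This defines an element $w\in\tilde C_n$. Black entries are much larger than their positions, and white entries are much smaller. So $(w,U)$ is admissible with pattern $z'$, and the component of $w$ in $B_k\times B_{n-k}$ is $(\hat\pi_1,\hat\pi_2)$. Therefore $\mathbf a'(w)\ge\Phi(\nu,\nu')=m_0$. ∎

**Claim 5.6.** *If $\mathbf a'$ is constant on right cells, then $\mathbf b$ is unchanged by Knuth steps.*

*Proof.* Choose an admissible pair $(w,U)$ with pattern $\pi$ and $\mathbf a'(w)=\mathbf b(\pi)$.

Suppose that $i$ is white and $i+1$ is black, where $0\le i\le n$. Then $ws_i>w$, and $(ws_i,s_iU)$ is again admissible with pattern $\pi$. Since $\mathbf a'(ws_i)\ge\mathbf a'(w)$, the new pair also attains $\mathbf b(\pi)$.

Apply this repeatedly, with $i$ the largest white position in $[1,n]$, until all of $1,\dots,n$ are black. From that state, applying $s_0,s_1,\dots,s_n$ in turn returns to the same colouring and shifts the black window by one term. We may therefore assume that positions $1,\dots,n$ carry the window of $\pi$ on which the Knuth step is performed.

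Let $\pi'$ be the result of the step. Perform the same step on positions $1,\dots,n$ of $w$, and symmetrically on their mirror images. We obtain $w'$ with $w'\sim_{\mathcal R}w$, by (2.1). No black position has been moved past a white one, so $(w',U)$ is admissible with pattern $\pi'$.

Hence $\mathbf b(\pi')\ge\mathbf a'(w')=\mathbf a'(w)=\mathbf b(\pi)$. The reverse inequality follows by symmetry. ∎

If $\mathbf a'$ were constant on right cells, Proposition 3.4(3) and Claim 5.6 would give $\mathbf b(z)=\mathbf b(z')$. This contradicts Claims 5.4 and 5.5, and Theorem 5.1 is proved. ∎
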